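\documentclass[11pt]{article}

\usepackage[a4paper, left=23mm,right=23mm, top=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{The optimal defect for colorings of graphs\\ with given maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring has defect $d$ if no vertex has more than $d$ neighbors of its own color. In 2006, Havet and Sereni studied how small the maximum average degree $\mad(G)$ must be to guarantee that $G$ is $k$-choosable with defect $d$. Hendrey and Wood showed that $\mad(G)<2k-\frac{2k}{d+2}$ is enough, and for ordinary colorings the recent proof of the mad conjecture gives the same bound. In this bound every color is responsible for a loss of about $2/d$.

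We show that the loss occurs only once: if $d\ge 3k$, then every graph $G$ with
\[\mad(G)\le 2k-\frac2d\]
is $k$-choosable with defect $d$. For every $k\ge2$ this defect is best possible. The result determines the threshold of Havet and Sereni, for any number $k$ of colors and all $d\ge 3k$, up to an additive error smaller than $2(k+1)/d^{k+1}$.

As applications, we show that the threshold for $(d_1,\ldots,d_k)$-colorability is asymptotically governed by the smallest $d_i$ alone, and that for every positive integer $m$, graphs with $\mad(G)\le m$ can be colored with the optimal number $\lfloor m/2\rfloor+1$ of colors and defect $O(\sqrt m)$, in place of $O(m)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple unless stated otherwise. The \emph{maximum average degree} of a graph $G$ is
\[
\mad(G):=\max_{\varnothing\ne X\subseteq V(G)}\frac{2e(G[X])}{|X|}.
\]
A vertex coloring has \emph{defect} $d$ if each color class induces a subgraph of maximum degree at most $d$. A graph is \emph{$k$-choosable with defect $d$} if, whenever each vertex $v$ is given a list $L(v)$ of $k$ colors, there is a coloring with defect $d$ in which every vertex takes a color from its list.

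Havet and Sereni~\cite{HS} proved that $\mad(G)<k+\frac{kd}{k+d}$ implies that $G$ is $k$-choosable with defect $d$, and that for no $d$ can this bound be raised to $2k$. Hendrey and Wood~\cite{HW} weakened the assumption to
\begin{equation}\label{eq:HW}
\mad(G)<\frac{2d+2}{d+2}\,k=2k-\frac{2k}{d+2}.
\end{equation}
For $k=2$ the two bounds agree. Our main result shows that the distance from $2k$ need not grow with the number of colors, and it identifies the optimal defect.

\begin{theorem}\label{thm:main}
Let $k$ and $d$ be positive integers with $d\ge 3k$. Every graph $G$ with $\mad(G)\le 2k-\frac2d$ is $k$-choosable with defect $d$.
\end{theorem}

Let $M(k,d)$ be the infimum of $\mad(G)$ over all graphs $G$ that have no $k$-coloring with defect $d$. Let $M_{\mathrm{list}}(k,d)$ be the corresponding quantity for choosability, which is the threshold considered in~\cite{HS}. Together with a classical construction, Theorem~\ref{thm:main} locates both thresholds almost exactly.

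\begin{theorem}\label{thm:threshold}
For all integers $k\ge2$ and $d\ge 3k$,
\[
2k-\frac2d\;\le\; M_{\mathrm{list}}(k,d)\;\le\; M(k,d)\;<\;2k-\frac2d+\frac{2(k+1)}{d^{k+1}}.
\]
Moreover, some graph $G$ with $\mad(G)\le 2k-\frac2d$ has no $k$-coloring with defect $d-1$.
\end{theorem}

Theorem~\ref{thm:main} also applies when the colors have different defects. A graph is \emph{$(d_1,\ldots,d_k)$-colorable} if its vertex set splits into sets $V_1,\ldots,V_k$, where $V_i$ induces a subgraph of maximum degree at most $d_i$. Recently, Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} proved the mad conjecture, which in its multi-part form reads as follows.

\begin{theorem}[{\cite[Corollary~2]{GKKLP}}]\label{thm:partition}
If $c_1,\ldots,c_s$ are positive reals and $\mad(G)<c_1+\cdots+c_s$, then $V(G)$ can be partitioned into sets $V_1,\ldots,V_s$ with $\mad(G[V_i])<c_i$ for every nonempty $V_i$.
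\end{theorem}

They deduced that every graph $G$ with $\mad(G)<2k-\sum_{i=1}^k\frac{2}{d_i+2}$ is $(d_1,\ldots,d_k)$-colorable~\cite[Theorem~4]{GKKLP}, which extends the results of~\cite{DKMR,KY} and the non-list case of~\eqref{eq:HW}. We show that for large defects the largest term of this sum is necessary, and that it is essentially the only one that is.

\begin{theorem}\label{thm:unequal}
Let $d_1,\ldots,d_k$ be non-negative integers and let $d=\min_i d_i$. If $d\ge 3k$, then every graph $G$ with $\mad(G)\le 2k-\frac2d$ is $(d_1,\ldots,d_k)$-colorable. On the other hand, there is always a graph $G$ with $\mad(G)\le 2k-\frac2{d+2}$ that is not $(d_1,\ldots,d_k)$-colorable.
\end{theorem}

When $k$ is large compared with $d$, Theorems~\ref{thm:main} and~\ref{thm:partition} can be combined.

\begin{corollary}\label{cor:allk}
For all integers $k\ge1$ and $d\ge3$, every graph $G$ with
\[
\mad(G)<2k-\frac2d\left\lceil\frac{k}{\lfloor d/3\rfloor}\right\rceil
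\]
has a $k$-coloring with defect $d$. In particular, if $m$ is a positive integer and $k=\lfloor m/2\rfloor+1$, then every graph $G$ with $\mad(G)\le m$ has a $k$-coloring with defect $3\lceil\sqrt k\,\rceil$.
\end{corollary}

For ordinary colorings, this improves~\eqref{eq:HW} for all $k\ge2$ and $d\ge6$. The number of colors in the second statement is optimal~\cite{HS}, and the defect that~\eqref{eq:HW} gives for it is $m/2$ or $m$, according to the parity of $m$.

\medskip
The sharp thresholds in the literature concern two colors. For instance, Borodin, Kostochka and Yancey~\cite{BKY} proved that $M(2,1)=\frac{14}5$, and Borodin and Kostochka~\cite{BK} found the threshold for $(d_1,d_2)$-colorability when $d_2\ge 2d_1+2$. For equal defects, Havet and Sereni~\cite{HS} showed that
\[
4-\frac4{d+2}\le M_{\mathrm{list}}(2,d)\le M(2,d)\le 4-\frac{2d+4}{d^2+2d+2}.
\]
For $d\ge6$, Theorem~\ref{thm:main} comes within $4/d^3$ of their upper bound. For $k\ge3$ we are not aware of any earlier result that determines the coefficient of $1/d$ in $M(k,d)$. The bound~\eqref{eq:HW} is also a natural barrier. Jing, Kostochka, Ma, Sittitrai and Xu~\cite{JKMSX} showed that for $k=2$ its proof extends to DP-colorings of multigraphs, and that in this setting it is tight.

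\section{Proof of the main result}\label{sec:main}

A \emph{fractional orientation} of $G$ assigns to each edge $uv$ non-negative reals $p(u,v)$ and $p(v,u)$ with sum~$1$. We say that $u$ \emph{carries} the part $p(u,v)$ of the edge, and the \emph{load} of $u$ is $\sum_{v\in N(u)}p(u,v)$. By the max-flow min-cut theorem, $\mad(G)\le 2q$ if and only if $G$ has a fractional orientation with all loads at most $q$; see~\cite{NS} or the proof of~\cite[Lemma~5]{GKKLP}.

An edge $uw$ is \emph{balanced} if $p(u,w)=\frac12$. If $p(u,w)<\frac12$, then $u$ is a \emph{parent} of $w$ and $w$ is a \emph{child} of $u$. If in addition $p(u,w)>0$, then $u$ is a \emph{sponsor} of $w$. We write $P(w)$ for the set of parents of $w$, and put
\[
\varphi(w):=\sum_{u\in P(w)}p(u,w).
\]
Thus $w$ has a sponsor if and only if $\varphi(w)>0$.

The following example shows where the factor $k$ is saved. A vertex $w$ with $k$ parents has to repeat the color of a parent only if these parents have pairwise distinct colors, all in $L(w)$. If we fix the colors of all parents but one, this happens for at most one color of the last parent. Moreover, when it does happen, any one of the parents may accept $w$ as a neighbor of its own color. We will therefore regard $w$ as a constraint on its parents, whose cost is shared by its sponsors. For this to work, the parents must be colored before $w$, and the sponsors must be the last of them to be colored. Our first lemma provides such an order.

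\begin{lemma}\label{lem:blocks}
Every graph $G$ with $\mad(G)\le2q$ has a fractional orientation with all loads at most $q$ and a linearly ordered partition of $V(G)$ into \emph{blocks} with the following properties, where $X(w)$ denotes the block containing $w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every parent of a vertex $w$ lies in a block earlier than $X(w)$.
\item If $\varphi(w)>0$, then all sponsors of $w$ lie in one block $X^-(w)$, and no parent of $w$ lies in a block later than $X^-(w)$.
\item Let $T$ be the multigraph whose vertices are the blocks and which has an edge $e_w$ joining $X(w)$ and $X^-(w)$ for each $w$ with $\varphi(w)>0$. Then $T$ is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the fractional orientations with all loads at most $q$, consider those that maximize
\[
\Psi:=\sum_{uv\in E(G)}\min\{p(u,v),p(v,u)\},
\]
and let $\mathcal P$ be the set of maximizers with the largest number of balanced edges. This set is nonempty and compact. Under a small perturbation an unbalanced edge stays unbalanced and keeps the same parent. As all members of $\mathcal P$ have the same number of balanced edges, the sets $P(w)$ are locally constant on $\mathcal P$, and so each $\varphi(w)$ is continuous on $\mathcal P$. Choose $p\in\mathcal P$ maximizing $\sum_w\varphi(w)^2$.

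We define a digraph $D$ on $V(G)$ with two kinds of arcs, and an operation of \emph{pushing} $\varepsilon>0$ along an arc. Whenever a value $p(u,w)$ is changed, $p(w,u)$ is changed accordingly.
\begin{itemize}
\item For each parent $u$ of a vertex $w$ there is a \emph{strong} arc from $w$ to $u$. Pushing along it increases $p(u,w)$ by $\varepsilon$. This moves load $\varepsilon$ from $w$ to $u$, and increases both $\varphi(w)$ and $\Psi$ by $\varepsilon$. If $u$ is a sponsor of $w$, we may also push backwards along this arc, with the opposite effect.
\item For each sponsor $u$ and each other parent $u'$ of a vertex $w$ there is a \emph{weak} arc from $u$ to $u'$. Pushing along it decreases $p(u,w)$ and increases $p(u',w)$ by $\varepsilon$. This moves load $\varepsilon$ from $u$ to $u'$, and changes neither $\Psi$ nor any value of $\varphi$.
\end{itemize}
If $\varepsilon$ is small enough, any fixed finite sequence of pushes yields a fractional orientation with the same balanced edges and the same parents. Pushing along a closed walk preserves all loads. Hence, by the maximality of $\Psi$, no directed cycle of $D$ contains a strong arc.

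Let the blocks be the strongly connected components of $D$, ordered so that every arc between two different blocks goes from the later block to the earlier one. No strong arc lies inside a block, which gives~(i). Every sponsor of $w$ has an arc to every other parent of $w$, which gives~(ii).

By~(i), the multigraph $T$ has no loops. Suppose that it has a cycle with edges $e_{w_1},\ldots,e_{w_s}$, where $s\ge2$, and choose a sponsor $u_i$ of each $w_i$. Follow the cycle in one direction. Pass between consecutive blocks along the strong arcs $w_iu_i$, forwards or backwards as required, and inside each block use a directed path, which consists of weak arcs. Pushing along the resulting closed walk changes each $\varphi(w_i)$ by $\sigma_i\varepsilon$, where $\sigma_i\in\{-1,1\}$, and leaves all other values of $\varphi$ unchanged. Following the cycle in the other direction, with suitable directed paths inside the blocks, changes each $\varphi(w_i)$ by $-\sigma_i\varepsilon$ instead.

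These two operations change $\Psi$ by opposite amounts, so by maximality neither of them changes it. Both new orientations therefore belong to $\mathcal P$. But the two changes of $\sum_w\varphi(w)^2$ add up to $2s\varepsilon^2>0$, contrary to the choice of $p$. This proves~(iii).
\end{proof}

The second lemma is used to color a single block. Let $X$ be a finite set in which each $v\in X$ has a set $O(v)$ of $\ell(v)\ge1$ \emph{options}, a \emph{cost function} $\beta_v\colon O(v)\to\mathbb Z_{\ge0}$ and an integer \emph{capacity} $c(v)$. A \emph{constraint} $g$ consists of a nonempty set $X_g\subseteq X$ of \emph{members}, together with a rule that decides, from the options chosen for the members, whether $g$ is \emph{violated}. Non-negative reals $y(g,v)$, for $v\in X_g$, \emph{pay for} $g$ if the following holds: whenever options are fixed for all members but one, at most
\[\mu(g):=\sum_{v\in X_g}y(g,v)\]
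options of the remaining member violate $g$.

The proof applies Lov\'asz's minimization argument~\cite{Lovasz} with vertex weights. The weights are a hypergraph version of the Bradley--Terry weights used in~\cite{GKKLP}.

\begin{lemma}\label{lem:oneblock}
Consider a finite family of constraints on $X$, where each constraint $g$ is paid for by numbers $y(g,v)$. Suppose that
\begin{equation}\label{eq:budget}
\sum_{\alpha\in O(v)}\beta_v(\alpha)+\sum_{g:\,v\in X_g}y(g,v)\le \ell(v)\,c(v)
\end{equation}
for every $v\in X$, except possibly for one $v$, for which the left-hand side is only required to be smaller than $\ell(v)(c(v)+1)$. Then one can choose options $f(v)\in O(v)$ and assign each violated constraint to one of its members so that, for every $v\in X$, the number $a(v)$ of constraints assigned to $v$ satisfies $\beta_v(f(v))+a(v)\le c(v)$.
\end{lemma}

\begin{proof}
By assumption, there are reals $\theta(v)\ge0$ with $\sum_v\theta(v)<1$ such that the left-hand side of~\eqref{eq:budget} is at most $\ell(v)(c(v)+\theta(v))$ for every $v$. Fix $\varepsilon>0$ with $\sum_v(\theta(v)+\varepsilon)<1$.

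For $x\in\mathbb R^X$ let
\[
F(x):=\sum_g\Bigl(\mu(g)\log\sum_{v\in X_g}e^{x_v}-\sum_{v\in X_g}y(g,v)x_v\Bigr).
\]
The logarithm is at least $\max_{v\in X_g}x_v$, so $F\ge0$. Consequently $F$ has points with arbitrarily small gradient. Indeed, for $\eta>0$, a minimizer $x$ of $F(x)+\eta\|x\|^2$ satisfies $\|\nabla F(x)\|=2\eta\|x\|\le2\sqrt{\eta F(0)}$. Take $x$ with $\|\nabla F(x)\|\le\varepsilon$, and put $z_v:=e^{x_v}$ and $z(g):=\sum_{v\in X_g}z_v$. The bound on the partial derivatives says that for every $v\in X$
\begin{equation}\label{eq:weights}
\sum_{g:\,v\in X_g}\mu(g)\frac{z_v}{z(g)}\le\sum_{g:\,v\in X_g}y(g,v)+\varepsilon.
\end{equation}

Choose the options $f(v)$ so as to minimize the potential
\[
\Phi(f):=\sum_{v\in X}\frac{\beta_v(f(v))}{z_v}+\sum_{g\text{ violated}}\frac1{z(g)}.
\]
Fix $v\in X$. The terms of $\Phi$ that involve $v$, multiplied by $z_v$, add up to
\[
\Phi_v(f):=\beta_v(f(v))+\sum_{\substack{g\text{ violated}\\ v\in X_g}}\frac{z_v}{z(g)}.
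\]
By minimality, $\Phi_v(f)$ is at most the average of $\Phi_v$ over the $\ell(v)$ options of $v$, with all other choices unchanged. A constraint $g$ with $v\in X_g$ is violated for at most $\mu(g)$ of these options. Using~\eqref{eq:weights}, we obtain
\[
\Phi_v(f)\le\frac1{\ell(v)}\Bigl(\sum_{\alpha\in O(v)}\beta_v(\alpha)+\sum_{g:\,v\in X_g}\mu(g)\frac{z_v}{z(g)}\Bigr)\le c(v)+\theta(v)+\varepsilon.
\]

For $Y\subseteq X$, let $n(Y)$ be the number of violated constraints $g$ with $X_g\subseteq Y$. Each of them contributes exactly $1$ to $\sum_{v\in Y}\Phi_v(f)$, so
\[
n(Y)+\sum_{v\in Y}\beta_v(f(v))<\sum_{v\in Y}c(v)+1.
\]
Both sides are integers, and hence $n(Y)\le\sum_{v\in Y}\bigl(c(v)-\beta_v(f(v))\bigr)$. In particular, each number $c(v)-\beta_v(f(v))$ is non-negative. If we take that many copies of each $v$, then Hall's theorem matches the violated constraints to distinct copies of their members, as required.
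\end{proof}

We are ready to prove the main result. A vertex $w$ with a very small positive value of $\varphi(w)$ causes a rounding error, which can be placed either in $X(w)$ or in $X^-(w)$. Lemma~\ref{lem:oneblock} tolerates one such error per block, and this is enough because $T$ is a forest. Rounding along a forest in this way goes back to Lenstra, Shmoys and Tardos~\cite{LST}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let each vertex $v$ have a list $L(v)$ of exactly $k$ colors. Apply Lemma~\ref{lem:blocks} with $q=k-\frac1d$. For a vertex $v$, let $b(v)$ be the number of balanced edges at $v$, and put
\[
j(v):=k-|P(v)|,\qquad \lambda(v):=\sum_{w\text{ a child of }v}p(v,w).
\]
The integer $j(v)$ may be negative. The load of $v$ equals $|P(v)|-\varphi(v)+\frac12b(v)+\lambda(v)$, so
\begin{equation}\label{eq:load}
d\lambda(v)+\frac d2\,b(v)+1\le d\bigl(j(v)+\varphi(v)\bigr).
\end{equation}
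In particular, $j(v)+\varphi(v)>0$.

Root each component of $T$, and say that an edge of $T$ is \emph{owned} by its end farther from the root. Every block owns at most one edge.

\medskip\noindent\emph{Permits and groups.}
During the coloring, some parents of a vertex $w$ will give $w$ a \emph{permit}, and $w$ will avoid the colors of all its other parents. The \emph{mass} of a set $g\subseteq P(w)$ is $\sum_{u\in g}p(u,w)$. We divide the vertices $w$ into four types and define an integer $r(w)$ for each.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $\varphi(w)\ge\frac13$. We partition $P(w)$ into \emph{groups} as follows. Each parent of mass at least $\frac13$ forms a group by itself; recall that its mass is less than $\frac12$. The other parents are collected greedily into groups with mass in $[\frac13,\frac23)$ for as long as possible. What remains has mass less than $\frac13$ and is added to an arbitrary group. Let $r(w)\ge1$ be the number of groups. Every group has mass at least $\frac13$, and $\varphi(w)<\frac23r(w)+\frac13$.
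\item Suppose that $\frac{j(w)+1}d\le\varphi(w)<\frac13$. Then $P(w)$ forms a single group, and $r(w):=1$.
\item Suppose that $0<\varphi(w)<\min\{\frac13,\frac{j(w)+1}d\}$ and that $e_w$ is owned by $X^-(w)$. Then $w$ has no groups, one arbitrarily chosen sponsor gives $w$ an \emph{unconditional} permit, and $r(w):=1$.
\item In all other cases $w$ has no groups and gets no permits, and $r(w):=0$.
\end{enumerate}
Groups belonging to different vertices are regarded as different, even if they are equal as sets. A vertex of type (B), (C) or (D) has $\varphi(w)<\frac13$, and so $j(w)\ge0$. It follows that every group has positive mass. For a vertex of type (A), (B) or (C) we have $r(w)-\varphi(w)>\frac13(r(w)-1)\ge0$, and since $d\ge3$,
\begin{equation}\label{eq:ABC}
d\bigl(r(w)-\varphi(w)\bigr)\ge r(w)-1.
\end{equation}
A vertex of type (D) satisfies
\begin{equation}\label{eq:D}
d\varphi(w)<j(w)+1,
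\end{equation}
and either $\varphi(w)=0$ or $e_w$ is owned by $X(w)$.

Put $\ell(w):=j(w)+r(w)$. We claim that $1\le\ell(w)\le k$. The upper bound holds because $r(w)\le|P(w)|$. For types (A), (B) and (C) we have $\ell(w)\ge j(w)+\varphi(w)>0$. For type (D) we have $\ell(w)=j(w)\ge0$, and $j(w)=0$ is impossible, since~\eqref{eq:load} would then give $d\varphi(w)\ge1$, contrary to~\eqref{eq:D}.

A group of $w$ is \emph{rainbow} if its vertices receive pairwise distinct colors, all in $L(w)$. We color the blocks in order. By Lemma~\ref{lem:blocks}(ii), the groups of $w$ are completely colored once $X^-(w)$ is colored. At that moment, one vertex from each rainbow group of $w$ will give $w$ a permit. No other permits are given, apart from the unconditional ones, so $w$ receives at most $r(w)$ permits.

\medskip\noindent\emph{Coloring a block.}
Let $X$ be the next block to be colored. We set up an application of Lemma~\ref{lem:oneblock}.

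Let $v\in X$. By Lemma~\ref{lem:blocks}(i), all parents of $v$ are colored, and $v$ has received all its permits. The parents that gave no permit to $v$ use at most $|P(v)|-r(v)$ colors of $L(v)$. This is clear for types (C) and (D). For types (A) and (B), each group $g$ contributes at most $|g|-1$ such colors, because either it is not rainbow or one of its vertices gave a permit. Hence at least $k-|P(v)|+r(v)=\ell(v)$ colors of $L(v)$ remain, and we let $O(v)$ consist of exactly $\ell(v)$ of them. For $\alpha\in O(v)$, let $\beta_v(\alpha)$ be the number of parents of $v$ with color $\alpha$. All these parents gave permits to $v$, so
\begin{equation}\label{eq:beta}
\sum_{\alpha\in O(v)}\beta_v(\alpha)\le r(v).
\end{equation}

The constraints are the groups $g$ of the vertices $w$ with $X^-(w)=X$. The members of such a group are the vertices of $X_g:=g\cap X$. By Lemma~\ref{lem:blocks}(ii), the set $X_g$ holds the entire mass of $g$, so it is nonempty, and the other vertices of $g$ are already colored. The constraint is violated if $g$ is rainbow. Put $y(g,v):=d\,p(v,w)$ for $v\in X_g$, so that $\mu(g)$ is $d$ times the mass of $g$. These numbers pay for $g$. Indeed, if $w$ has type (A), then $\mu(g)\ge d/3\ge k$, and no vertex has more than $k$ options. If $w$ has type (B) and the colors of all its parents but one are fixed, then at most $k-(|P(w)|-1)=j(w)+1\le\mu(g)$ colors of the last parent make $g$ rainbow. A vertex $v\in X$ lies in at most one group of each of its children, so
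\begin{equation}\label{eq:y}
\sum_{g:\,v\in X_g}y(g,v)\le d\lambda(v).
\end{equation}
If $v$ gives an unconditional permit, then~\eqref{eq:y} is strict, because $v$ is a sponsor of a child that has no groups.

Call $v\in X$ \emph{exceptional} if it gives an unconditional permit, or if it has type (D) and $\varphi(v)>0$. Each such permit, and each such vertex of type (D), corresponds to a different edge of $T$ owned by $X$. Thus $X$ has at most one exceptional vertex, and that vertex is exceptional for exactly one reason and gives at most one unconditional permit. Let $c(v):=d-b(v)-1$ if $v$ gives an unconditional permit, and $c(v):=d-b(v)$ otherwise.

It remains to check~\eqref{eq:budget}. Fix $v\in X$ and omit it from the notation. By~\eqref{eq:beta} and~\eqref{eq:y}, the left-hand side of~\eqref{eq:budget} is at most $r+d\lambda$. By~\eqref{eq:load} and $\ell\le k\le d/2$,
\[
r+d\lambda\;\le\; r-1+d(j+\varphi)-\frac d2\,b\;\le\;\ell(d-b)+\rho,
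\qquad\text{where }\ \rho:=r-1-d(r-\varphi).
\]
For types (A), (B) and (C) we have $\rho\le0$ by~\eqref{eq:ABC}, and for type (D) with $\varphi=0$ we have $\rho=-1$. So~\eqref{eq:budget} holds if $v$ is not exceptional. If $v$ gives an unconditional permit, then again $\rho\le0$, and as~\eqref{eq:y} is strict, the left-hand side of~\eqref{eq:budget} is smaller than $\ell(d-b)=\ell(c+1)$. If $v$ has type (D) and $\varphi>0$, then $\rho=d\varphi-1<j=\ell$ by~\eqref{eq:D}, and the left-hand side is smaller than $\ell(d-b)+\ell=\ell(c+1)$.

Lemma~\ref{lem:oneblock} therefore applies. Color each $v\in X$ with $f(v)$. Whenever a rainbow group of a vertex $w$ is assigned to $v$, let $v$ give $w$ a permit. This completes the treatment of $X$.

\medskip\noindent\emph{The defect.}
Once all blocks are colored, consider the neighbors of a vertex $v$ that have the color $f(v)$. At most $b(v)$ of them are joined to $v$ by balanced edges, and exactly $\beta_v(f(v))$ of them are parents of $v$. All the others are children of $v$, and each of these has received a permit from $v$. By Lemma~\ref{lem:oneblock} and the definition of $c(v)$, the vertex $v$ has given at most $d-b(v)-\beta_v(f(v))$ permits in total. Hence $v$ has at most $d$ neighbors of its own color.
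\end{proof}

\section{Applications to coloring thresholds}\label{sec:applications}

For Theorem~\ref{thm:threshold} we use the standard example of a graph with no $k$-coloring with defect $d$; see~\cite{HS,Wood}. The construction is not new, and we include it only to record its density in the form that we need.

\begin{lemma}\label{lem:example}
For integers $1\le k\le d$, let $m_k=\sum_{i=1}^k i(d+1)^{k-i}$ and $t=d+\frac{k+1}{m_k}$. There is a graph $G$ with $\mad(G)\le 2k-\frac2t$ that has no $k$-coloring with defect $d$.
\end{lemma}

\begin{proof}
Let $S_0$ be a single vertex, of \emph{height} $0$. Obtain $S_i$ from $d+1$ disjoint copies of $S_{i-1}$ by adding a vertex of height $i$ adjacent to all their vertices. In a coloring of $S_i$ with defect $d$, one of the copies avoids the color of the new vertex. By induction, $S_i$ has no $i$-coloring with defect $d$.

Put $m_0=0$, so that $m_i=i+(d+1)m_{i-1}$ for $i\ge1$, and for $0\le i\le k$ let
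\[
x_i:=\frac{i+1-(t-d)m_i}{t}.
\]
Then $x_0=1/t$ and $x_k=0$. Since $m_i\ge2m_{i-1}$, the ratio $m_i/(i+1)$ is non-decreasing, which gives $x_i\ge0$. Also $x_i\le k/t\le1$ for $i<k$.

A vertex of height $i$ in $S_k$ has exactly one neighbor of each height $i+1,\ldots,k$. Let it carry these $k-i$ edges entirely, except that its neighbor of height $i+1$ carries the part $x_i$ of their common edge. A vertex of height $0$ then has load $k-1/t$. A vertex of height $i\ge1$ has load
\[
k-i-x_i+(d+1)x_{i-1}=k-i+\frac{(d+1)i-(i+1)+(t-d)i}{t}=k-\frac1t.
\]
Therefore $\mad(S_k)\le2k-\frac2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first inequality follows from Theorem~\ref{thm:main}, and the second holds by definition. In Lemma~\ref{lem:example} we have $m_k\ge d^{k-1}$ and $t>d$, so
\[
\frac2d-\frac2t=\frac{2(k+1)}{m_k\,d\,t}<\frac{2(k+1)}{d^{k+1}},
\]
which gives the third inequality. Finally, apply Lemma~\ref{lem:example} with $d-1$ in place of $d$. As $k\ge2$, we have $m_k\ge k+1$, and so $t\le d$. The resulting graph has maximum average degree at most $2k-\frac2d$ and no $k$-coloring with defect $d-1$.
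\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
The first statement is immediate from Theorem~\ref{thm:main}. For the second we modify the standard example. Assume that $d_1=d$, and let $h=\max_i d_i$. Let $G_1$ be the star $K_{1,d+1}$. To obtain $G_i$, take a new star $K_{1,d+1}$, and join each of its vertices completely to its own $h+1$ disjoint copies of $G_{i-1}$.

We claim that $G_i$ cannot be colored, respecting the prescribed defects, from any set of $i$ colors that contains color $1$. This is clear for $i=1$. Let $i\ge2$ and suppose that such a coloring exists. Some vertex of the new star has a color $\alpha\ne1$. One of its $h+1$ copies of $G_{i-1}$ avoids $\alpha$, contrary to the induction hypothesis. Thus $G_k$ is not $(d_1,\ldots,d_k)$-colorable.

In each star of the construction, let the center carry the part $\frac1{d+2}$ of every edge. This gives each vertex load $\frac{d+1}{d+2}$. Let every edge between a star and one of its copies of $G_{i-1}$ be carried entirely by its end in that copy. A vertex carries at most $k-1$ such edges, so all loads are at most $k-\frac1{d+2}$. Hence $\mad(G_k)\le2k-\frac2{d+2}$.
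\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allk}]
Let $s=\lceil k/\lfloor d/3\rfloor\rceil$ and write $k=k_1+\cdots+k_s$ with integers $1\le k_i\le d/3$. By Theorem~\ref{thm:partition} with $c_i=2k_i-\frac2d$, there is a partition $V_1,\ldots,V_s$ of $V(G)$ with $\mad(G[V_i])<2k_i-\frac2d$ for every nonempty $V_i$. Color each $G[V_i]$ by Theorem~\ref{thm:main}, using its own set of $k_i$ colors.

For the second statement take $d=3\lceil\sqrt k\,\rceil$. Then $s\le\lceil\sqrt k\,\rceil$, and so $2k-\frac{2s}d\ge2k-\frac23>2k-1\ge m$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} also works for DP-colorings of simple graphs. One calls a group of $w$ rainbow if its vertices forbid pairwise distinct colors of $w$, and lets $\beta_v(\alpha)$ count the parents that forbid the color $\alpha$ at $v$. By the examples in~\cite{JKMSX}, the theorem does not extend to DP-colorings of multigraphs.

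Two questions are left open. First, Theorem~\ref{thm:threshold} does not give the exact value of $M(k,d)$, only an interval of length $2(k+1)/d^{k+1}$ that contains it. Second, we do not know whether the assumption $d\ge3k$ is needed in Theorem~\ref{thm:main}. It is used only for the balanced edges and for the vertices of type (A). Removing it altogether may be difficult: the case $k=4$, $d=1$ would imply that every toroidal graph has a $4$-coloring with defect $1$, a question raised by Cowen, Goddard and Jesurum~\cite{CGJ}.

\end{document}
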